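\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\title{Flat and regular partitions at degrees one and two:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\dom}{\mathrel{\triangleright}}

\begin{document}

\begin{abstract}
Konan generalized the Keith--Xiong refinement of Glaisher's theorem to two
correspondences between flat and regular colored partitions, at degree one and
at degree two. His proof at degree two rests on a separate paper about
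Siladi\'c's identity. We give short, self-contained bijective proofs of both
theorems. At degree one, we read the colors from left to right and add a row or
a hook to a Ferrers diagram at each step. At degree two, we pair off the equal
rows of that diagram and sort the resulting blocks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
A partition of $n$ is a way of writing $n$ as a sum of positive integers,
listed from largest to smallest. Fix $m\geq 2$. A partition is
\emph{$m$-regular} if $m$ divides none of its parts. It is \emph{$m$-flat} if,
once a final $0$ is appended, every gap between neighbors is at most $m-1$.
Glaisher's theorem \cite{G83}, combined with conjugation, shows that $n$ has
equally many partitions of the two kinds. The case $m=2$ is Euler's theorem on
odd and distinct parts. Stockhofe \cite{Sto82} extended Sylvester's bijection
\cite{Sy82} for this case to every $m$, and his construction led to the
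following refinement \cite{KX19}.

\begin{theo}[Keith--Xiong]
Fix $n$ and $u_1,\ldots,u_{m-1}$. Among the partitions of $n$ having exactly
$u_i$ parts congruent to $i$ modulo $m$ for each $1\leq i<m$, the $m$-flat ones
and the $m$-regular ones are equinumerous.
\end{theo}

Konan \cite{K2} carried this result over to weighted words, and applied it to
the characters of some level one standard modules. His main theorem has two
instances. He proves the first, at degree one, by defining a Stockhofe-type map
and its inverse through closed formulas and then checking each of them. The
second, at degree two, also needs the main theorem of \cite{K1}. That theorem
generalizes an identity of Siladi\'c \cite{Si17} and its weighted versions
\cite{D17,K0}. It is proved by a variant of Bressoud's algorithm \cite{Br80},
in which parts repeatedly cross each other and change size.

Here we prove both instances directly from the definitions.

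\subsection{Statement of Results}
We use the grounded partitions of Dousse and Konan \cite{DK}. A \emph{part}
$k_c$ has a size $|k_c|=k\in\Z$ and a color $c$. An \emph{energy} is an
integer-valued function on ordered pairs of colors.

\begin{deff}
Fix an energy $E$ and a color $z$, called the \emph{ground}. Let
$\pi=(\pi_1,\ldots,\pi_t,0_z)$ be a sequence of parts, where $t\geq0$, and
$\pi_t\neq 0_z$ if $t>0$.
\begin{itemize}
\item We call $\pi$ a \emph{flat partition} if $k-l=E(c,d)$ whenever $k_c$ is
immediately followed by $l_d$.
\item We call $\pi$ a \emph{regular partition} if $k-l\geq E(c,d)$ whenever
$k_c$ is immediately followed by $l_d$, and none of $\pi_1,\ldots,\pi_t$ has
color $z$.
\end{itemize}
The size $|\pi|$ is the sum of the sizes of the parts.
\end{deff}

Throughout, $\C$ is a set of primary colors, $g\in\C$, and
$\C'=\C\setminus\{g\}$. We fix $\delta\in\{0,1\}$, put $\rho=1-\delta$, and
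take an energy $\ep:\C^2\to\{0,1\}$ such that
\begin{equation}\label{eq:hyp}
\ep(g,g)=0,\qquad \ep(g,c)=\delta,\qquad \ep(c,g)=\rho\qquad(c\in\C').
\end{equation}
Nothing more is assumed about $\ep$ on $\C'\times\C'$. From these data Konan
defines sets $\F_1,\F_2$ of flat partitions and sets $\R_1,\R_2$ of regular
partitions, which we recall in Section~\ref{sect:setup}. Their parts are
colored by words on $\C$ of length one or two, according to the subscript.

The \emph{reduced word} of a partition is obtained by concatenating its colors
and erasing every $g$. We write $\F_1(C)$ for the set of members of $\F_1$ with
reduced word $C$, and likewise for the other three sets. For a word
$w=w_1\cdots w_n$ on $\C$, put
\begin{equation}\label{eq:norm}
\|w\|=\sum_{i=1}^{n} i\,\ep(w_i,w_{i+1}),\qquad\text{where } w_{n+1}=g.
\end{equation}
Finally, let $\Lambda_s$ be the set of integer sequences
$\nu=(\nu_1\geq\cdots\geq\nu_s\geq0)$, and let $|\nu|=\nu_1+\cdots+\nu_s$.

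\begin{theo}\label{theo:main}
Let $C$ be a word of length $s\geq1$ on $\C'$. For each of the sets $\F_1(C)$,
$\R_1(C)$, $\F_2(C)$, $\R_2(C)$ there is an explicit bijection $\pi\mapsto\nu$
from that set onto $\Lambda_s$ such that
\begin{equation}\label{eq:size}
|\pi|=\|C\|+|\nu|.
\end{equation}
\end{theo}

For the empty word, each of the four sets contains only the partition with
$t=0$. Hence Theorem~\ref{theo:main} gives both of Konan's theorems, stated
below as Theorems~\ref{theo:one} and~\ref{theo:two}. One value in his printed
definition of $\R_2$ needs a correction when $\delta=1$; see
Remark~\ref{rem:entry}.

Two ingredients make the proof short. At degree one, we factor the map into
steps that are visibly invertible (Lemma~\ref{lem:T}). At degree two, we show
that the conditions on neighboring parts propagate to all pairs of parts
(Lemma~\ref{lem:key}). The order of the parts is then forced, and no crossing
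algorithm is needed.

Several ideas come from earlier work. Subtracting a minimal partition
(Section~\ref{sect:R1}) is as in \cite{Sto82,KX19,K2}, and cutting parts in
half (Section~\ref{sect:F2}) is Konan's argument. Our map at degree one is his
map, described recursively. Zeilberger \cite{Z} gave a recursive form of
Sylvester's bijection, and building a bijection letter by letter is familiar
from Foata's work on the major index \cite{F68}. Indeed, \eqref{eq:norm} is a
kind of major index. This view of $m$-flat partitions appears in \cite{NS26},
and it makes the degree one theorem a relative of Stanley's shuffle theorem
\cite{St72}. At degree two, treating a part whose color contains $g$ as a
primary part is an idea of \cite{K2}. Decompositions into pairs and singletons
are used in \cite{Br80,Ku18,K0,K1}. No result of these papers is used in our
proofs.

Section~\ref{sect:setup} contains the definitions. Sections~\ref{sect:one}
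and~\ref{sect:two} treat degrees one and two, and Section~\ref{sect:remarks}
compares our constructions with Konan's.

\section{The setup}\label{sect:setup}

Statement numbers in \cite{K2} refer to the arXiv version, where our $g$,
$\delta$ and $\Delta$ are written $c_g$, $\delta_g$ and $\delta^\ep$.

\subsection{Weighted words at degree one}
The \emph{primary parts} are the $k_c$ with $k\in\Z$ and $c\in\C$. Let $\F_1$
and $\R_1$ be the sets of flat and of regular partitions into primary parts,
with ground $g$ and energy $\ep$.

\begin{theo}[degree one; {\cite[Theorem 2.8]{K2}}]\label{theo:one}
There is a bijection from $\F_1$ to $\R_1$ that preserves the size and the
reduced word.
\end{theo}

\subsection{Weighted words at degree two}
The \emph{secondary parts} are the $(2k+\ep(c,c'))_{cc'}$ with $k\in\Z$ and
$c,c'\in\C$. The \emph{halves} of such a part are $(k+\ep(c,c'))_c$ and
$k_{c'}$, in this order.

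\begin{deff}
For $c,c',d,d'\in\C$, put
\[
\ep_2(cc',dd')=\ep(c,c')+2\ep(c',d)+\ep(d,d'),\qquad \ep'_2=\ep_2+2\Delta.
\]
Here $\Delta$ vanishes if one of its arguments is $gg$. Otherwise it is given
by the following table, where the row is the first argument,
$a',a,b,b'\in\C'$, and $e=\ep(a,b)$:
\begin{equation}\label{eq:Delta}
\begin{array}{c|ccc}
\Delta & bb' & bg & gb\\ \hline
a'a & 0 & \delta(1-e) & \delta e\\
ag & -\delta(1-e) & 0 & e\\
ga & -\delta e & 0 & 0
\end{array}
\end{equation}
With secondary parts and ground $gg$, let $\F_2$ be the set of flat partitions
with energy $\ep_2$, and let $\R_2$ be the set of regular partitions with
energy $\ep'_2$.
\end{deff}

\begin{theo}[degree two; {\cite[Theorem 2.13]{K2}}]\label{theo:two}
There is a bijection from $\F_2$ to $\R_2$ that preserves the size and the
reduced word.
\end{theo}

\begin{rem}\label{rem:entry}
Table \eqref{eq:Delta} is the list of exceptions in \cite[Definition 2.11]{K2},
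with one proviso. For $\delta=1$, that list sets $\Delta(ca,bg)=1$ when
$\ep(a,b)=0$, without requiring $c\neq g$. We do require it, since the theorem
is false otherwise. Take $\C=\{a,g\}$, $\delta=1$ and $\ep(a,a)=0$. Then
$(1_{ga},0_{ag},0_{gg})$ is an element of $\F_2(aa)$ of size $1$. It is also
the only candidate of size $1$ in $\R_2(aa)$, because all parts there are
non-negative, those of color $aa$ or $ag$ are even, and those of color $ga$ are
odd. The value $\Delta(ga,ag)=1$ would give $\ep'_2(ga,ag)=3$ and exclude it.
The value $0$ in our table is also the one that Konan's own argument needs
\cite[Lemma 5.5]{K2}.
\end{rem}

\section{Bijective proof of Theorem \ref{theo:one}}\label{sect:one}

Let $C=c_1\cdots c_s$ be a word on $\C'$ with $s\geq1$. Put $c_{s+1}=g$ and
$h_i=\sum_{j=i}^{s}\ep(c_j,c_{j+1})$ for $1\leq i\leq s+1$. Then
\begin{equation}\label{eq:h}
h_i-h_{i+1}=\ep(c_i,c_{i+1})\in\{0,1\},\qquad h_s=\rho,\qquad h_{s+1}=0,\qquad
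h_1+\cdots+h_s=\|C\|.
\end{equation}

\subsection{Bijection between $\R_1(C)$ and $\Lambda_s$}\label{sect:R1}
The sequence $\bigl((h_1+\nu_1)_{c_1},\ldots,(h_s+\nu_s)_{c_s},0_g\bigr)$ is
regular exactly when $\nu_1\geq\cdots\geq\nu_s\geq0$. Its size is
$\|C\|+|\nu|$. This proves Theorem~\ref{theo:main} for $\R_1(C)$.

\subsection{Bijection between $\F_1(C)$ and $\Lambda_s$}\label{sect:F1}
A flat partition $(\pi_1,\ldots,\pi_t,0_g)$ is determined by the word $w$
formed by the colors of $\pi_1,\ldots,\pi_t$, and its size is $\|w\|$. As
$\ep(g,g)=0$, the condition $\pi_t\neq0_g$ says that $w$ does not end in $g$.
We may therefore identify $\F_1(C)$ with the set of words
$g^{r_1}c_1\cdots g^{r_s}c_s$, where $r_1,\ldots,r_s\geq0$.

For $\nu\in\Lambda_s$ and $r\geq0$, define
\[
T_1(\nu,r)=(\nu_1+r,\nu_1,\ldots,\nu_s),\qquad
T_0(\nu,r)=
\begin{cases}
(\nu_1,\ldots,\nu_s,0)&\text{if } r=0,\\
(\nu_1+r,\nu_1+1,\ldots,\nu_s+1)&\text{if } r>0.
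\end{cases}
\]

\begin{lem}\label{lem:T}
For $e\in\{0,1\}$, the map $T_e:\Lambda_s\times\Z_{\geq0}\to\Lambda_{s+1}$ is a
bijection. The first entry of $T_e(\nu,r)$ is $\nu_1+r$, and
\begin{equation}\label{eq:T}
|T_e(\nu,r)|-|\nu|=
\begin{cases}
e\nu_1&\text{if } r=0,\\
\nu_1+r+(1-e)s&\text{if } r>0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $\la\in\Lambda_{s+1}$. To invert $T_1$, delete $\la_1$ and take
$r=\la_1-\la_2$. To invert $T_0$ when $\la_{s+1}=0$, delete this entry and take
$r=0$. To invert $T_0$ when $\la_{s+1}>0$, delete $\la_1$, subtract $1$ from
the other entries, and take $r=\la_1-\la_2+1$. The other claims can be read off
the definition.
\end{proof}

Define $\Phi$ on the words that end in a letter of $\C'$ by
\[
\Phi(g^rb)=(r),\qquad \Phi(wg^rb)=T_{\ep(a,b)}(\Phi(w),r),
\]
where $b\in\C'$, and $a\in\C'$ is the last letter of $w$.

\begin{prop}\label{prop:F1}
The map $\Phi$ is a bijection from $\F_1(C)$ onto $\Lambda_s$. If
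$\nu=\Phi(w)$, then $w$ contains exactly $\nu_1$ letters $g$, and
$\|w\|=\|C\|+|\nu|$.
\end{prop}

\begin{proof}
We use induction on $s$. The case $s=1$ holds because
$\|g^rb\|=r\delta+(r+1)\rho=\|b\|+r$.

Assume the statement for $C$, and let $b\in\C'$ and $e=\ep(c_s,b)$. Every
element of $\F_1(Cb)$ is uniquely of the form $wg^rb$ with $w\in\F_1(C)$ and
$r\geq0$. So Lemma~\ref{lem:T} gives the bijectivity and the number of letters
$g$. Let $\nu=\Phi(w)$, so that $w$ has length $n=s+\nu_1$. By \eqref{eq:hyp}
and \eqref{eq:norm},
\[
\|wg^rb\|-\|w\|=
\begin{cases}
ne+(n+1)\rho-n\rho=ne+\rho&\text{if } r=0,\\
(n+r)\delta+(n+r+1)\rho=n+r+\rho&\text{if } r>0.
\end{cases}
\]
In particular $\|Cb\|-\|C\|=se+\rho$. Subtracting, we find that
$\|wg^rb\|-\|Cb\|$ exceeds $\|w\|-\|C\|=|\nu|$ by the right-hand side of
\eqref{eq:T}. Hence it equals $|T_e(\nu,r)|$.
\end{proof}

This proves Theorem~\ref{theo:main} for $\F_1(C)$, and with it
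Theorem~\ref{theo:one}.

\begin{ex}\label{ex:one}
We take the running example of \cite[Section 4]{K2}. Here $\C'=\{a,b\}$,
$\delta=0$, $\ep(a,a)=1$, and $\ep(a,b)=\ep(b,a)=\ep(b,b)=0$. The flat
partition with word $w=aab\,g^3ba\,g\,aa\,g^2babb$ has size $50$. Reading $w$
from the left, we obtain
\begin{gather*}
(0),\quad(0,0),\quad(0,0,0),\quad(3,1,1,1),\quad(3,1,1,1,0),\\
(4,3,1,1,1,0),\quad(4,4,3,1,1,1,0),\quad(6,5,5,4,2,2,2,1),
\end{gather*}
and three more steps give $\nu=(6,5,5,4,2,2,2,1,0,0,0)$. Adding
$(h_1,\ldots,h_{11})=(4,3,3,3,3,2,1,1,1,1,1)$ yields the regular partition
\[
(10_a,8_a,8_b,7_b,5_a,4_a,3_a,2_b,1_a,1_b,1_b,0_g).
\]
\end{ex}

\section{Bijective proof of Theorem \ref{theo:two}}\label{sect:two}

We keep the word $C$ and the numbers $h_i$ of Section~\ref{sect:one}.

\subsection{Bijection between $\F_2(C)$ and $\F_1(C)$}\label{sect:F2}
Since $\ep(g,g)=\ep_2(gg,gg)=0$, we may regard a flat partition of either
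degree as an infinite sequence with the prescribed differences which is
eventually equal to $0_g$, respectively $0_{gg}$. The equation
\[
(2k+\ep(c,c'))-(2l+\ep(d,d'))=\ep_2(cc',dd')
\]
is equivalent to $k-(l+\ep(d,d'))=\ep(c',d)$. So a sequence of secondary parts
is flat exactly when the sequence of their halves is flat. Cutting every part
into its halves is therefore a bijection $\F_2(C)\to\F_1(C)$, whose inverse
groups the parts two by two. It preserves the size, so
Proposition~\ref{prop:F1} gives Theorem~\ref{theo:main} for $\F_2(C)$.

\subsection{Sorting blocks}\label{sect:sort}
A \emph{block} is either a \emph{single} $[x]$, of length $1$, or a
\emph{double} $[y,y]$, of length $2$, where $x,y\in\Z$. We write $\ell(A)$ for
the length of a block $A$. For $H\in\Z$, define a relation $\dom_H$ by
\begin{equation}\label{eq:dom}
\begin{aligned}
{[x]}\dom_H[x']&\iff x>x', &\qquad [x]\dom_H[y,y]&\iff x\geq 2y+H,\\
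{[y,y]}\dom_H[x]&\iff 2y+H>x, &\qquad [y,y]\dom_H[y',y']&\iff y\geq y'.
\end{aligned}
\end{equation}
Let the \emph{$H$-value} of $[x]$ be $x$, and that of $[y,y]$ be
$2y+H-\frac12$. Different blocks have different $H$-values. Moreover,
$A\dom_H B$ means that $A$ has a greater $H$-value than $B$, or that $A$ and
$B$ are the same double. In particular $\dom_H$ is transitive. The next lemma
says that transitivity survives a slow decrease of $H$.

\begin{lem}\label{lem:key}
If $A\dom_H B$ and $B\dom_{H'}Z$, where $0\leq H-H'\leq\ell(A)$, then
$A\dom_H Z$.
\end{lem}

\begin{proof}
Unless $B$ is a single and $Z$ is a double, $B\dom_{H'}Z$ implies $B\dom_H Z$,
and transitivity applies. So let $B=[x]$ and $Z=[z,z]$, with $x\geq 2z+H'$.
If $A=[x']$, then $x'\geq x+1\geq 2z+H'+1\geq 2z+H$.
If $A=[y,y]$, then $2y+H>x\geq 2z+H-2$, so that $y\geq z$.
\end{proof}

Let $(B_1,\ldots,B_t)$ be a sequence of blocks of total length $s$. For
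$1\leq j\leq t$, the block $B_j$ starts at position
$p_j=1+\ell(B_1)+\cdots+\ell(B_{j-1})$, and we put
\[
H_j=h_{p_j+1}.
\]
This number depends only on the blocks before $B_j$. Set $B_{t+1}=[0,0]$. We
call $(B_1,\ldots,B_t)$ \emph{admissible} if
\[
B_j\dom_{H_j}B_{j+1}\qquad(1\leq j\leq t).
\]
If $B_t$ is a single, then $H_t=h_{s+1}=0$. So, for either type of $B_t$, the
condition for $j=t$ says just that the entries of $B_t$ are non-negative.

\begin{prop}\label{prop:sort}
Listing the $s$ entries of $B_1,\ldots,B_t$ in non-increasing order defines a
bijection from the set of admissible sequences onto $\Lambda_s$.
\end{prop}

\begin{proof}
Take an admissible sequence. By \eqref{eq:h}, we have
$0\leq H_j-H_{j+1}\leq\ell(B_j)$ for $j<t$. Lemma~\ref{lem:key} and descending
induction on $j$ then give
\begin{equation}\label{eq:all}
B_j\dom_{H_j}B_k\qquad(1\leq j<k\leq t+1).
\end{equation}
As $H_j\geq0$, the case $k=t+1$ shows that all entries are non-negative. So
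their sorted list $\nu$ lies in $\Lambda_s$. Furthermore, \eqref{eq:all} shows
that no single is repeated, and that the sequence is recovered from $\nu$ by
the following rules.
\begin{enumerate}
\item An integer occurring $f$ times in $\nu$ gives $\lfloor f/2\rfloor$
doubles, and also one single if $f$ is odd.
\item For $j=1,2,\ldots$ in turn, $B_j$ is the block of greatest $H_j$-value
among those not yet used.
\end{enumerate}
Conversely, apply these rules to any $\nu\in\Lambda_s$. For $j<t$, either $B_j$
has a greater $H_j$-value than $B_{j+1}$, or the two blocks are equal, in which
case they are doubles. Also, the entries of $B_t$ are non-negative. So the
resulting sequence is admissible, and its sorted list is $\nu$.
\end{proof}

\subsection{Bijection between $\R_2(C)$ and $\Lambda_s$}\label{sect:R2}
Consider any sequence $(\pi_1,\ldots,\pi_t)$ of secondary parts, none of color
$gg$, with reduced word $C$. Each part carries one letter $c_p$ or two letters
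$c_pc_{p+1}$ of $C$. We encode it by a block:
\begin{equation}\label{eq:code}
\begin{aligned}
\text{color } c_pg \text{ or } gc_p,\ \text{ size } h_p+x
&\quad\longleftrightarrow\quad [x],\\
\text{color } c_pc_{p+1},\ \text{ size } h_p+h_{p+1}+2y
&\quad\longleftrightarrow\quad [y,y].
\end{aligned}
\end{equation}
The colors $c_pg$ and $gc_p$ go with sizes of opposite parities, so every
$x\in\Z$ corresponds to exactly one part. The same holds for every $y\in\Z$,
since $h_p+h_{p+1}\equiv\ep(c_p,c_{p+1})\pmod 2$. Thus \eqref{eq:code} is a
bijection from these sequences of parts onto the sequences $(B_1,\ldots,B_t)$
of blocks of total length $s$. The total size of the parts is $\|C\|$ plus the
sum of the entries of the blocks.

\begin{lem}\label{lem:code}
The sequence $(\pi_1,\ldots,\pi_t,0_{gg})$ lies in $\R_2$ if and only if
$(B_1,\ldots,B_t)$ is admissible.
\end{lem}

\begin{proof}
The difference $D$ between the sizes of two secondary parts has the same parity
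as the value of $\ep'_2$ on their colors. Hence, for any integer $\theta$,
\begin{equation}\label{eq:parity}
\text{if }\ep'_2\in\{\theta,\theta+1\},\text{ then }\quad
D\geq\ep'_2\iff D\geq\theta.
\end{equation}

Let $j<t$ and $D=|\pi_j|-|\pi_{j+1}|$. Let $a=c_i$ be the last letter of $C$
carried by $\pi_j$, let $b=c_{i+1}$, and let $e=\ep(a,b)=h_i-h_{i+1}$. Put
$u=h_{i-1}-h_i$ if $B_j$ is a double, and $v=h_{i+1}-h_{i+2}$ if $B_{j+1}$ is a
double. Adding twice \eqref{eq:Delta} to $\ep_2$ gives
\[
\begin{array}{c|ccc}
\ep'_2 & bb' & bg & gb\\ \hline
a'a & u+2e+v & u+1+\beta & u+1+\alpha\\
ag & \alpha+v & 2 & 1+2e\\
ga & \beta+v & 1+2e & 2
\end{array}
\qquad\text{where}\quad
\begin{aligned}
\alpha&=\rho+2\delta e,\\
\beta&=\delta+2\rho e.
\end{aligned}
\]
Now $\{\alpha,\beta\}=\{1,2e\}=\{e,e+1\}$. So \eqref{eq:parity} applies with
the following values of $\theta$; the last column is computed from
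\eqref{eq:code}.
\begin{equation}\label{eq:theta}
\begin{array}{cc|c|c}
B_j & B_{j+1} & \theta & D-\theta\\ \hline
{[x]} & [x'] & e+1 & x-x'-1\\
{[x]} & [y,y] & e+v & x-2y-h_{i+1}\\
{[y,y]} & [x] & u+e+1 & 2y+h_i-x-1\\
{[y,y]} & [y',y'] & u+2e+v & 2(y-y')
\end{array}
\end{equation}
If $B_j$ is a single, then $p_j=i$ and $H_j=h_{i+1}$. If it is a double, then
$p_j=i-1$ and $H_j=h_i$. Comparing with \eqref{eq:dom}, we see in all four
cases that $D\geq\theta$ is equivalent to $B_j\dom_{H_j}B_{j+1}$.

It remains to compare $\pi_t$ with $0_{gg}$. We have
\[
\ep'_2(c_sg,gg)=h_s,\qquad \ep'_2(gc_s,gg)=h_s+1,\qquad
\ep'_2(c_{s-1}c_s,gg)=h_{s-1}+h_s.
\]
By \eqref{eq:parity} and \eqref{eq:code}, the condition on $\pi_t$ says that
the entries of $B_t$ are non-negative. This is the admissibility condition for
$j=t$.
\end{proof}

Lemma~\ref{lem:code} and Proposition~\ref{prop:sort} give a bijection
$\R_2(C)\to\Lambda_s$ satisfying \eqref{eq:size}. This completes the proofs of
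Theorems~\ref{theo:main} and~\ref{theo:two}.

\begin{ex}
For the word $C$ and the sequence $\nu$ of Example~\ref{ex:one}, rules (1) and
(2) give
\[
[5,5],\ [2,2],\ [6],\ [4],\ [2],\ [1],\ [0,0],\ [0],
\]
with $(H_1,\ldots,H_8)=(3,3,2,1,1,1,1,0)$. By \eqref{eq:code}, the
corresponding element of $\R_2(C)$, again of size $50$, is
\[
(17_{aa},10_{bb},9_{ag},6_{ga},3_{ag},2_{gb},2_{ab},1_{bg},0_{gg}).
\]
\end{ex}

\section{Closing remarks}\label{sect:remarks}

Our bijection at degree one is the map $\Omega$ of \cite[Section 4.2]{K2}.
There, $\nu$ is defined through its conjugate $\nu'$, which has one part for
each letter $g$ of $w$. Under that definition, passing from $w$ to $wg^rb$
leaves $\nu'$ unchanged if $e=r=0$. In every other case, each old part grows by
$1$ and $r$ new parts appear. The new parts are all equal to $1$, except that
one of them is $s+1$ when $e=0$. Conjugating these rules gives $T_e$. The
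statement about $\nu_1$ in Proposition~\ref{prop:F1} is the refinement noted at
the end of \cite[Section 4]{K2}.

At degree two, erase $g$ from the colors $cg$ and $gc$, so that these parts
become primary. The numbers $\theta$ in \eqref{eq:theta} are then the minimal
differences of Konan's generalization of Siladi\'c's identity \cite{K1}; see
\cite[Definition 2.5]{K2}. So Proposition~\ref{prop:sort} and \eqref{eq:theta},
together with Section~\ref{sect:R1}, also reprove the case of that theorem used
in \cite{K2}, in which all primary parts and halves have size at least $\rho$.

\end{document}
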